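\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\maxrk}{maxrk}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rowsp}{rowsp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\cc}{\textnormal{c}}
\newcommand{\rr}{\textnormal{r}}
\setlist[enumerate]{label=(\arabic*),itemsep=0em}

\title{\textbf{A Short Proof that $q$-Polymatroids Determine\\ the Generalized Weights of a Rank-Metric Code}}
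\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gorla, Jurrius, L\'opez, and Ravagnani showed that a rank-metric code defines two $q$-polymatroids, which determine its generalized weights, detect MRD codes and optimal anticodes, and are compatible with duality. We prove these results for all $q$ and all matrix sizes, using only basic linear algebra. Their one difficult ingredient is the classification of optimal anticodes, which we reduce to the pigeonhole principle and a single dimension count.
\end{abstract}

\bigskip

\section*{Introduction and Motivation}

Linear spaces of $n\times m$ matrices over a finite field have been studied as codes since the work of Delsarte~\cite{Del}. The part that matroids play for block codes is played here by $q$-polymatroids. They were introduced by Gorla, Jurrius, L\'opez, and Ravagnani~\cite{GJLR} and independently by Shiromoto~\cite{Sh}, following work of Jurrius and Pellikaan~\cite{JP}. It is proved in~\cite{GJLR} that the two $q$-polymatroids of a code determine its generalized weights, as defined in~\cite{Rgen}, through an explicit formula. We regard this as the main theorem of~\cite{GJLR}, and our purpose is to give it a simpler, self-contained proof. We also prove the accompanying theorems on the axioms, MRD codes, optimal anticodes, and duality.

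The proof in~\cite{GJLR} quotes from~\cite{dSPclass} the classification of optimal anticodes. This is where the difficulty lies, and it cannot be bypassed, because the formula implies the classification (Remark~\ref{rem:converse}). The classification is the equality case of the bound $\dim(\mA)\le m\cdot\maxrk(\mA)$, where $n\le m$. It goes back to Dieudonn\'e~\cite{Di} for singular square matrices, to Flanders~\cite{Fl} for large fields, and to Meshulam~\cite{Me} for arbitrary fields. The bound alone follows quickly from the existence of MRD codes~\cite{Rdual,Wi}, but that argument does not identify the spaces that attain it.

The shortest earlier proofs of the classification that we know of, among those valid for all $q$, are the following two. Meshulam's proof, which is the one presented in the survey~\cite{GKR}, builds a matrix of large rank from a matching of initial entries, applies K\H{o}nig's theorem, and then analyzes the extremal spaces separately. The proof by de Seguins Pazzis~\cite{dSP} is an induction over affine spaces, supported by three preliminary results and a lifting argument. It is the closest to ours, and we borrow its scheme of induction. Our contribution is to drive the induction by a different quantity, namely the dimension of the space of values taken by one row. For a linear code this is, up to a factor $m$, the rank of a one-dimensional space in the $q$-polymatroid. With this choice no lifting is needed, and the three preliminary results give way to one application of the pigeonhole principle. Remark~\ref{rem:compare} compares the two arguments step by step.

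Section~\ref{sec:codes} contains the definitions, and Section~\ref{sec:anti} the new proof of the classification. In Section~\ref{sec:poly} we obtain the $q$-polymatroids of a code from a family of subspaces. We then treat MRD codes in Section~\ref{sec:mrd}, the main theorem in Section~\ref{sec:weights}, and duality in Section~\ref{sec:dual}. The deductions in these last four sections are standard or follow~\cite{GJLR}. All citations serve as attribution only, and no proof depends on them.

\section{Rank-Metric Codes and Generalized Weights}\label{sec:codes}

We keep the terminology of~\cite{GJLR}.

\begin{notation}
Let $q$ be a prime power, let $1\le n\le m$, and write $\Mat=\F_q^{n\times m}$. For subspaces $J\subseteq\F_q^n$ and $K\subseteq\F_q^m$, let $\Mat(J,\cc)$ be the space of matrices whose columns lie in $J$, and $\Mat(K,\rr)$ the space of matrices whose rows lie in $K$. Their dimensions are $m\dim(J)$ and $n\dim(K)$. The spaces $J^\perp$ and $K^\perp$ are taken with respect to the standard inner product. Affine spaces are understood to be non-empty.
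\end{notation}

\begin{definition}
A \textbf{rank-metric code} is a linear subspace $\mC\subseteq\Mat$. We put
$$\mC(J,\cc)=\mC\cap\Mat(J,\cc),\qquad \mC(K,\rr)=\mC\cap\Mat(K,\rr).$$
The \textbf{dual} $\mC^\perp$ is the orthogonal of $\mC$ for the bilinear form $\Tr(MN^\top)$. If $\mC\neq 0$, its \textbf{minimum distance} $d(\mC)$ is the least rank of a non-zero element, and $\mC$ is \textbf{MRD} if $\dim(\mC)=m(n-d(\mC)+1)$.
\end{definition}

\begin{definition}\label{def:weights}
Let $\maxrk(\mA)$ be the largest rank occurring in a code $\mA$. One calls $\mA$ an \textbf{optimal anticode} if $\dim(\mA)=m\cdot\maxrk(\mA)$. For $1\le i\le\dim(\mC)$, the $i$-th \textbf{generalized weight} of a code $\mC$ is
$$a_i(\mC)=\frac1m\min\{\dim(\mA)\mid \mA\text{ is an optimal anticode, }\dim(\mC\cap\mA)\ge i\}.$$
\end{definition}

\section{Optimal Anticodes}\label{sec:anti}

Here we classify the optimal anticodes. The dimension bound is stated for affine spaces, since the induction passes through them.

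\begin{theorem}\label{thm:anti}
Let $0\le t\le n$, and let $\mA\subseteq\Mat$ be an affine space of matrices of rank at most $t$. Then $\dim(\mA)\le mt$. If $\mA$ is linear and $\dim(\mA)=mt$, then
\begin{enumerate}
\item $\mA=\Mat(J,\cc)$ for some $J\subseteq\F_q^n$ of dimension $t$, or
\item $m=n$ and $\mA=\Mat(K,\rr)$ for some $K\subseteq\F_q^m$ of dimension $t$.
\end{enumerate}
\end{theorem}

The proof uses one lemma, which says that some combination of the rows takes few values. It is a form of a known fact on locally linearly dependent operators~\cite{BS}. The finite field case, and the idea of proving it by counting, are due to Meshulam and \v{S}emrl~\cite{MS}.

\begin{lemma}\label{lem:row}
Let $\mA\subseteq\Mat$ be an affine space of matrices of rank at most $t<n$. There is a non-zero row vector $x\in\F_q^n$ such that $x\mA=\{xM\mid M\in\mA\}$ is a linear space of dimension at most $t$.
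\end{lemma}

\begin{proof}
The first $t+1$ rows of each $M\in\mA$ satisfy a non-trivial linear relation. There are fewer than $q^{t+1}$ possible relations, so one of them, say $xM=0$, holds for more than $|\mA|/q^{t+1}$ matrices of $\mA$. The non-empty fibers of the map $M\mapsto xM$ on $\mA$ all have the same size, hence $|x\mA|<q^{t+1}$. The affine space $x\mA$ contains $0$, so it is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
We use induction on $n$, for all $m\ge n$ and all $t$ at once. The cases $t=0$ and $t=n$ are clear, and they cover $n=1$. Let $0<t<n$, and take $x$ as in Lemma~\ref{lem:row}. Multiplying $\mA$ on the left by an invertible matrix with first row $x$ affects neither the hypotheses nor the conclusions. So we may assume that the first rows of the matrices in $\mA$ form a linear space $K$ with $\dim(K)\le t$.

If $K=0$, delete the first row and apply the induction hypothesis. This gives the bound and, since $n-1<m$, it gives (1) when $\mA$ is linear of dimension $mt$.

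Otherwise, take any non-zero $v\in K$, and let $\mA_v$ be the affine space of matrices in $\mA$ with first row $v$. Define
$$\pi:\mA_v\to(\F_q^m/\langle v\rangle)^{n-1}\cong\F_q^{(n-1)\times(m-1)}$$
by deleting the first row and reducing the other rows modulo $v$. The rows of $\pi(M)$ span $\rowsp(M)/\langle v\rangle$, so $\rk(\pi(M))\le t-1$. By induction, $\dim(\pi(\mA_v))\le(m-1)(t-1)$. Each fiber of $\pi$ lies in a coset of the $(n-1)$-dimensional space $\mZ_v$ of matrices whose first row is zero and whose other rows are multiples of $v$. Therefore
\begin{equation}\label{eq:count}
\dim(\mA)=\dim(K)+\dim(\mA_v)\le t+(n-1)+(m-1)(t-1)=mt-(m-n).
\end{equation}
This proves the bound.

Suppose now that $\mA$ is linear of dimension $mt$. Then equality holds in~\eqref{eq:count} for every non-zero $v\in K$. Thus $m=n$, $\dim(K)=t$, and the non-empty fibers of $\pi$ are whole cosets of $\mZ_v$, so that $\mZ_v\subseteq\mA$. In other words, we may add any vector of $K$ to any row but the first without leaving $\mA$.

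Assume that some $M\in\mA$ has a non-zero first row and a row $w\notin K$, say the second. These two rows are independent. For $i=3,\ldots,t+1$ in turn, the span of the first $i-1$ rows contains $w$ and has dimension at most $t$, so it does not contain $K$. We can therefore move row $i$ outside this span by adding a vector of $K$. The outcome is a matrix of $\mA$ with $t+1$ independent rows, a contradiction. Hence the matrices of $\mA$ with non-zero first row lie in $\Mat(K,\rr)$. They span $\mA$, as they form the complement of a proper subspace. So $\mA\subseteq\Mat(K,\rr)$, and both spaces have dimension $mt$.
\end{proof}

\begin{remark}\label{rem:compare}
The induction over affine spaces and a count of the same shape as~\eqref{eq:count} appear in~\cite{dSP}. That paper also covers division rings and extremal affine spaces, but each of the following steps is used there already for linear spaces over $\F_q$. After transposition, it works with the translations of $\mA$ that are \emph{supported on} one row, whereas we work with the \emph{projection of $\mA$ onto} one row.
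\begin{itemize}\setlength\itemsep{0em}
\item In~\cite{dSP} a suitable row is found through a structural lemma on rank-one matrices. Here it comes from Lemma~\ref{lem:row}, and alternative (2) is read off from equality in~\eqref{eq:count}.
\item In~\cite{dSP} the drop in rank requires an extraction lemma. Here it is immediate, because we divide the row space by one of the rows.
\item In~\cite{dSP}, if no non-zero translation is supported on the chosen row, that row is an unknown function of the others. One proves that this function is range-compatible, and applies a description of the range-compatible homomorphisms. Here the corresponding case is $K=0$, in which the row is already zero.
\end{itemize}
\end{remark}

\begin{remark}
Finiteness of the field is used only in Lemma~\ref{lem:row}. Over an infinite field the lemma follows from the classical argument with minors~\cite{Fl}. Take $M_0\in\mA$ of maximum rank $s$ and $x\ne0$ with $xM_0=0$. For $M\in\mA$ and $\lambda\neq0$, the vector $xM$ lies in the row space of $M_0+\lambda(M-M_0)$, so appending it as a row gives a matrix of rank at most $s$. Minors are polynomials in $\lambda$, so this rank bound persists at $\lambda=0$, and $x\mA\subseteq\rowsp(M_0)$. Our proof thus gives Theorem~\ref{thm:anti} over every field, although this is not needed below.
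\end{remark}

\section{The $q$-Polymatroids of a Rank-Metric Code}\label{sec:poly}

We now recall the two rank functions of a code and verify the axioms for them.

\begin{definition}
Let $\rho$ be a real function on the subspaces of $\F_q^n$. The pair $(\F_q^n,\rho)$ is a \textbf{$q$-polymatroid} if all subspaces $I,J$ satisfy
\begin{itemize}\setlength\itemsep{0em}
\item[(P1)] $0\le\rho(J)\le\dim(J)$,
\item[(P2)] $\rho(I)\le\rho(J)$ whenever $I\subseteq J$,
\item[(P3)] $\rho(I+J)+\rho(I\cap J)\le\rho(I)+\rho(J)$.
\end{itemize}
\end{definition}

\begin{notation}\label{not:rho}
Given a code $\mC\subseteq\Mat$ and subspaces $J\subseteq\F_q^n$, $K\subseteq\F_q^m$, put
$$\rho_\cc(\mC,J)=\frac{\dim(\mC)-\dim(\mC(J^\perp,\cc))}{m},\qquad
\rho_\rr(\mC,K)=\frac{\dim(\mC)-\dim(\mC(K^\perp,\rr))}{n}.$$
Write $P(\mC,\cc)=(\F_q^n,\rho_\cc(\mC,\cdot))$ and $P(\mC,\rr)=(\F_q^m,\rho_\rr(\mC,\cdot))$.
\end{notation}

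\begin{theorem}[\cite{GJLR}, Theorem 4.3]\label{thm:poly}
For every code $\mC\subseteq\Mat$, both $P(\mC,\cc)$ and $P(\mC,\rr)$ are $q$-polymatroids.
\end{theorem}

As is usual for representable polymatroids, we express the rank as the dimension of a subspace. The equality of the two outer terms below is~\cite[Lemma~28]{Rdual}, in the form given in~\cite[Section~3]{GJ}.

\begin{lemma}\label{lem:forms}
Let $L(J)$ be the space of linear forms on $\mC$ of the type $M\mapsto\Tr(MN^\top)$ with $N\in\Mat(J,\cc)$. Then
$$m\rho_\cc(\mC,J)=\dim(L(J))=m\dim(J)-\dim(\mC^\perp(J,\cc)).$$
\end{lemma}

\begin{proof}
The scalar $\Tr(MN^\top)$ is the sum of the inner products of corresponding columns of $M$ and $N$. Hence the common kernel of the forms in $L(J)$ is $\mC(J^\perp,\cc)$, which gives the first equality. The surjection $\Mat(J,\cc)\to L(J)$ has kernel $\mC^\perp(J,\cc)$, which gives the second.
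\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Lemma~\ref{lem:forms} gives (P1) for $P(\mC,\cc)$. The map $L$ preserves inclusions, whence (P2). Moreover $L(I+J)=L(I)+L(J)$ and $L(I\cap J)\subseteq L(I)\cap L(J)$, and taking dimensions gives (P3). The assumption $n\le m$ has not been used, so transposing $\mC$ gives the result for $P(\mC,\rr)$.
\end{proof}

\section{Minimum Distance and MRD Codes}\label{sec:mrd}

Either rank function determines the minimum distance, and this leads to a test for being MRD.

\begin{proposition}[\cite{GJLR}, Proposition 5.2]\label{prop:dist}
For a non-zero code $\mC\subseteq\Mat$ and an integer $\delta$, these conditions are equivalent:
\begin{enumerate}
\item $d(\mC)\ge\delta$,
\item $\rho_\cc(\mC,J)=\dim(\mC)/m$ whenever $\dim(J)\ge n-\delta+1$,
\item $\rho_\rr(\mC,K)=\dim(\mC)/n$ whenever $\dim(K)\ge m-\delta+1$.
\end{enumerate}
\end{proposition}

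\begin{proof}
Condition (2) says that $\mC(J^\perp,\cc)=0$ whenever $\dim(J^\perp)<\delta$, that is, no non-zero codeword has a column space of dimension less than $\delta$. Condition (3) says the same of row spaces.
\end{proof}

\begin{theorem}[\cite{GJLR}, Theorem 5.4]
For a non-zero code $\mC\subseteq\Mat$ with $d=d(\mC)$, these conditions are equivalent:
\begin{enumerate}
\item $\mC$ is MRD,
\item $\rho_\cc(\mC,J)=\dim(J)$ for every $J$ of dimension at most $n-d+1$,
\item $\rho_\cc(\mC,J)=\dim(J)$ for some $J$ of dimension $n-d+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J$ be any subspace of dimension $n-d+1$. Proposition~\ref{prop:dist} gives $\rho_\cc(\mC,J)=\dim(\mC)/m$, so $\rho_\cc(\mC,J)=\dim(J)$ if and only if $\mC$ is MRD. By Lemma~\ref{lem:forms} this equality means that $\mC^\perp(J,\cc)=0$, so it passes to all subspaces of $J$. Every space of dimension at most $n-d+1$ lies in such a $J$, and the equivalences follow.
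\end{proof}

\section{Generalized Weights via $q$-Polymatroids}\label{sec:weights}

We come to the main theorem. Since $\dim(\mC)=m\rho_\cc(\mC,\F_q^n)=n\rho_\rr(\mC,\F_q^m)$, its formulas depend only on the two $q$-polymatroids. The condition $m>n$ is misprinted as $n>m$ in the arXiv statement.

\begin{theorem}[\cite{GJLR}, Theorem 6.1]\label{thm:main}
Let $\mC\subseteq\Mat$ be a code and let $1\le i\le\dim(\mC)$. Put
\begin{align*}
a_i(\mC,\cc)&=\min\{n-\dim(J)\mid J\subseteq\F_q^n,\ \dim(\mC)-m\rho_\cc(\mC,J)\ge i\},\\
a_i(\mC,\rr)&=\min\{m-\dim(K)\mid K\subseteq\F_q^m,\ \dim(\mC)-n\rho_\rr(\mC,K)\ge i\}.
\end{align*}
Then $a_i(\mC)=a_i(\mC,\cc)$ if $m>n$, and $a_i(\mC)=\min\{a_i(\mC,\cc),a_i(\mC,\rr)\}$ if $m=n$.
\end{theorem}

\begin{proof}
The space $\mA=\Mat(J^\perp,\cc)$ has maximum rank $n-\dim(J)$ and satisfies
$$\dim(\mA)/m=n-\dim(J),\qquad \dim(\mC\cap\mA)=\dim(\mC)-m\rho_\cc(\mC,J).$$
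In particular, it is an optimal anticode. If $m=n$, the same holds for $\Mat(K^\perp,\rr)$, with $K$ and $\rho_\rr$ in place of $J$ and $\rho_\cc$. By Theorem~\ref{thm:anti} there are no other optimal anticodes. Substituting in Definition~\ref{def:weights} gives the result.
\end{proof}

\begin{remark}\label{rem:converse}
Conversely, Theorem~\ref{thm:main} implies the classification. An optimal anticode $\mA$ of maximum rank $t\ge1$ has $a_{mt}(\mA)=t$ by definition. The formula then provides a space $\Mat(J^\perp,\cc)$, or possibly $\Mat(K^\perp,\rr)$ when $m=n$, which has dimension $mt$ and meets $\mA$ in dimension $mt$. This space must be $\mA$.
\end{remark}

The rank functions also recognize the optimal anticodes themselves.

\begin{theorem}[\cite{GJLR}, Theorem 6.2]
For a code $\mC\subseteq\Mat$ with $t=\maxrk(\mC)$, these conditions are equivalent:
\begin{enumerate}
\item $\mC$ is an optimal anticode,
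\item the set of values of $\rho_\cc(\mC,\cdot)$ is $\{0,1,\ldots,t\}$, or $m=n$ and this holds for $\rho_\rr(\mC,\cdot)$,
\item $\rho_\cc(\mC,\F_q^n)=t$, or $m=n$ and $\rho_\rr(\mC,\F_q^n)=t$.
\end{enumerate}
The $q$-polymatroid singled out in (2) is then integer-valued, that is, a $q$-matroid.
\end{theorem}

\begin{proof}
Assume (1). By Theorem~\ref{thm:anti}, possibly after a transposition when $m=n$, we have $\mC=\Mat(I,\cc)$ with $\dim(I)=t$. Then $\mC(J^\perp,\cc)=\Mat(I\cap J^\perp,\cc)$, so $\rho_\cc(\mC,J)=t-\dim(I\cap J^\perp)$, and (2) follows. By (P2), condition (2) implies (3). Each alternative in (3) says that $\dim(\mC)=mt$, which is (1).
\end{proof}

\section{Duality}\label{sec:dual}

It remains to treat the dual code. The \textbf{dual} of a $q$-polymatroid $P=(\F_q^n,\rho)$ is the pair $P^*=(\F_q^n,\rho^*)$, where $\rho^*(J)=\dim(J)-\rho(\F_q^n)+\rho(J^\perp)$.

\begin{theorem}[\cite{GJLR}, Theorem 7.1]
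Every code $\mC\subseteq\Mat$ satisfies $P(\mC,\cc)^*=P(\mC^\perp,\cc)$ and $P(\mC,\rr)^*=P(\mC^\perp,\rr)$.
\end{theorem}

\begin{proof}
Using Notation~\ref{not:rho}, and then Lemma~\ref{lem:forms} for the code $\mC^\perp$, we get
$$\rho_\cc^*(\mC,J)=\dim(J)-\frac{\dim(\mC(J,\cc))}{m}=\rho_\cc(\mC^\perp,J).$$
This does not use $n\le m$, so the statement for rows follows by transposition.
\end{proof}

\end{document}
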